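# Sharp existence theorems for the relative fundamental group scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antei, Emsalem and Gasbarri constructed the fundamental group scheme of a flat pointed scheme over a Dedekind base when the scheme is normal or has reduced fibres. We extend their theorem to regular schemes over regular surfaces, and to reduced schemes over regular bases of any dimension with small ramification. We settle the case of integral schemes, which they left open: over a Dedekind base, the fundamental group scheme exists for all of them if and only if $e<p-1$ at every closed point of residue characteristic $p>0$. For a noetherian domain of characteristic $p$, we show that it exists for all smooth families if and only if the domain is regular of dimension at most two. We also give a necessary and sufficient condition in the quasi-finite case.

## 1. Introduction

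All schemes, apart from projective limits, are locally noetherian. The base $S$ is integral, with generic point $\eta=\operatorname{Spec}K$. It is *Dedekind* if it is regular of dimension at most one. Group schemes need not be commutative.

Let $X\to S$ be flat and pointed by a section $x$. The category $\mathcal P(X)$ consists of triples $(Y,G,y)$, where $G$ is a finite flat $S$-group scheme, $Y\to X$ is a right $G$-torsor, and $y\in Y(S)$ lies over $x$. A morphism $(f,\varphi)$ consists of a homomorphism $\varphi$ and a $\varphi$-equivariant pointed $X$-morphism $f$. The category $\mathcal Qf(X)$ is defined in the same way, with $G$ affine, flat and quasi-finite.

One says that the *fundamental group scheme $\pi_1(X,x)$ exists* if $\mathcal P(X)$ is cofiltered. Equivalently, some pro-object maps uniquely to every object. Then $\pi_1(X,x)=\varprojlim G$, and it classifies pointed finite flat torsors. The group $\pi_1^{\rm qf}(X,x)$ is defined likewise from $\mathcal Qf(X)$. A category with finite limits is cofiltered.

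### Previous results

Nori [No] proved existence for connected reduced schemes over a field. Gasbarri [Ga] stated it for all integral flat pointed schemes over a Dedekind base, but J. Tong found a counterexample to the key lemma [AEG, §6].

Antei, Emsalem and Gasbarri [AEG, Théorème 4.2] proved the following. Let $S$ be Dedekind, and let $X$ be connected, separated, flat and locally of finite type. Then $\mathcal P(X)$ has finite limits if

- (A) all fibres of $X$ are reduced, or
- (B) $X$ is integral and normal.

Moreover, $\mathcal Qf(X)$ has finite limits, compatible with those of $\mathcal P(X)$, if

- (C) all fibres of $X$ are integral and normal.

They record Gasbarri's original statement as an open problem.

For projective schemes over suitable discrete valuation rings there are also Tannakian constructions, by Mehta–Subramanian [MS] and Hai–dos Santos [HS]. The latter classifies quasi-finite torsors too, under hypotheses that include normality of the generic fibre. Antei and Dey [AD] built a substitute for $\pi_1$, in general not unique, for arbitrary $X$ over a Dedekind base. Antei [An] raised the existence question over regular bases of higher dimension and built a substitute that need not be flat.

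### New results

Call a point $s\in S$ **mild** if its residue characteristic is $0$, or if its residue characteristic is $p>0$ and $p\notin\mathfrak m_s^{p-1}$. At a closed point of a one-dimensional Dedekind scheme, the latter condition says that the absolute ramification index satisfies $e<p-1$.

Call $X$ **$\eta$-normal at $z$** if $\mathcal O_{X,z}$ is integrally closed in $\mathcal O_{X,z}\otimes K$, and **$\eta$-normal** if this holds at every point. The terminology is Temkin's [Te]. Both (A) and (B) imply $\eta$-normality (Lemma 2.1).

**Theorem A.** *Let $S$ be regular. Let $X$ be a flat pointed $S$-scheme with connected reduced generic fibre. Suppose that every point $s\ne\eta$ of $S$ satisfies at least one of the following:*

- *(a) $s$ is mild;*
- *(b) $\dim\mathcal O_{S,s}=1$, and $X$ is $\eta$-normal at every point over $s$;*
- *(c) $\dim\mathcal O_{S,s}=2$, and $X$ is regular at every point over $s$.*

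*Then $\mathcal P(X)$ has finite limits. In particular, $\pi_1(X,x)$ exists.*

Case (b) contains (A) and (B). The theorem also covers:

- every connected regular flat pointed $X$ over a regular base of dimension two;
- every reduced flat pointed $X$ with connected generic fibre, when $S$ is smooth of any dimension over $\mathbb Z[1/2]$ or over $\mathbb Z_p$ with $p$ odd.

In the second case $X$ may have arbitrary singularities and nonreduced special fibres.

**Theorem B.** *Let $S$ be Dedekind, and let $X$ be a connected, reduced, $\eta$-normal, flat pointed $S$-scheme. Then $\mathcal Qf(X)$ is cofiltered if and only if every fibre of $X\to S$ is connected. In that case it has finite limits, and $\mathcal P(X)\hookrightarrow\mathcal Qf(X)$ preserves them.*

This replaces (C) by a necessary and sufficient condition. By Zariski's connectedness theorem, $\pi_1^{\rm qf}$ therefore exists for every proper $X$ satisfying (A) or (B).

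**Theorem C.** *For a Dedekind scheme $S$ of dimension one, the following are equivalent.*

1. *Every closed point of $S$ is mild.*
2. *$\pi_1(X,x)$ exists for every reduced flat pointed $X$ with connected generic fibre.*
3. *$\pi_1(X,x)$ exists for every integral, proper, flat pointed $X$ with generic fibre $\mathbb P^1_K$.*

Gasbarri's statement lies between (2) and (3), so this settles the problem of [AEG] for every base. The statement is false over $\mathbb Z$ and over $\mathbb F_p[[t]]$. It is true over $\mathbb Z[1/2]$.

**Theorem D.** *For a noetherian domain $R$ of characteristic $p>0$, the following are equivalent.*

1. *$R$ is regular of dimension at most two.*
2. *$\pi_1(X,x)$ exists for every smooth quasi-projective pointed $R$-scheme $X$ with geometrically integral fibres.*

Thus the dimension bound in Theorem A(c) cannot be raised, and the regularity of $S$ cannot be dropped. Example 4.1 shows that "regular" cannot be replaced by "normal" in (c). We do not classify higher-dimensional bases of mixed characteristic.

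## 2. Equalizers and schematic closures

We use repeatedly that the generic fibre of a flat $S$-scheme is schematically dense. In particular, a morphism from a flat $S$-scheme factors through a closed subscheme of its target as soon as it does so over $\eta$.

**Lemma 2.1.** *Let $X$ be flat over $S$.*

1. *If $\mathcal O_{X,z}$ is normal, then $X$ is $\eta$-normal at $z$.*
2. *If $\mathcal O_{S,s}$ is a discrete valuation ring and $X_s$ is reduced, then $X$ is $\eta$-normal at all points over $s$.*
3. *If $X$ is connected and $\eta$-normal, then $X_\eta$ is connected.*

*Proof.* Part (1) is clear. For (2), put $A=\mathcal O_{X,z}$ and let $\pi$ be a uniformizer. If $a/\pi^n$ is integral over $A$ and $n\geq1$, its integral equation gives $a^m\in\pi A$ for some $m$. Hence $a\in\pi A$, and we conclude by induction on $n$. For (3), an idempotent on $X_\eta$ is integral over $\mathcal O_X$, so it extends to $X$. ∎

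Both categories have a final object $(X,1,x)$ and binary products, given by fibre products of torsors over $X$. To obtain finite limits it suffices to construct equalizers. Fix two morphisms
$$(f_1,\varphi_1),\ (f_2,\varphi_2):(Y,G,y)\longrightarrow(Y_0,L,y_0),\tag{2.1}$$
and define closed subschemes
$$E=\{\varphi_1=\varphi_2\}\subset G,\qquad W=\{f_1=f_2\}\subset Y.$$
The next lemma is a relative form of Nori's argument [No, Chapter II].

**Lemma 2.2.** *Suppose that $X$ is flat, $X_\eta$ is connected and reduced, $G$ and $L$ are finite, and $E$ is flat over $S$. Then $W\to X$ is an $E$-torsor.*

*Proof.* Define $d:Y\to L$ by $f_2(w)=f_1(w)d(w)$. Then $W=d^{-1}(1)$ and $d(y)=1$. The map $d$ is equivariant for the right action
$$l*g=\varphi_1(g)^{-1}\,l\,\varphi_2(g)$$
of $G$ on $L$. The stabilizer of $1$ is $E$. Since $E$ is flat, $O=E\backslash G$ is a finite $S$-scheme. The orbit map $O\to L$ is a finite monomorphism, hence a closed immersion.

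The $G$-stable closed subscheme $d^{-1}(O)$ descends to a closed subscheme $X_1\subset X$ containing $x$. The space $L_\eta$ is discrete, so the underlying set of $X_{1,\eta}$ is also open in $X_\eta$. As $X_\eta$ is connected and reduced, $X_{1,\eta}=X_\eta$. Flatness gives $X_1=X$.

Thus $d$ factors through $O$. Locally on $X$ for the fppf topology, choose a section $w$ of $Y$ and write $d(w)=1*g$. Then $wg^{-1}$ is a section of $W$. The resulting trivialization of $Y$ identifies $W$ with $E$. ∎

We next describe when a generic reduction of structure group extends. Let $(Y,G,y)$ be an object of $\mathcal P(X)$, or of $\mathcal Qf(X)$ with $S$ Dedekind. Let $H\subset G$ be a flat closed subgroup scheme. Let $T_\eta\subset Y_\eta$ be an $H_\eta$-subtorsor containing $y_\eta$, and let $T$ be its schematic closure in $Y$.

The quotient $G/H$ is affine and quasi-finite over $S$, and it is finite if $G$ is finite. In the quasi-finite case this is [AEG, Corollaire 2.2], which rests on [Ana]. By descent, $V=Y/H$ is an affine $X$-scheme, fppf locally isomorphic to $X\times_SG/H$, and $Y\to V$ is an $H$-torsor.

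Let $X'\subset V$ be the schematic closure of $T_\eta/H_\eta\simeq X_\eta$. Since $Y\to V$ is flat, the inverse image of $X'$ is $T$. Therefore
$$T\to X\text{ is an }H\text{-torsor}\iff X'\to X\text{ is an isomorphism}.\tag{2.2}$$
Over a small affine open $\operatorname{Spec}A\subset X$, the scheme $X'$ is $\operatorname{Spec}A'$ with $A\subset A'\subset A\otimes K$.

**Lemma 2.3.**

1. *If $G$ is finite and $X$ is $\eta$-normal at $z$, then $X'\to X$ is an isomorphism over $\operatorname{Spec}\mathcal O_{X,z}$.*
2. *If $S$ is Dedekind, $X$ is $\eta$-normal and all fibres $X_s$ are connected, then $X'\to X$ is an isomorphism.*

*Proof.* In (1), $A'$ is finite over $A$, so the claim follows from the definition.

In (2), $A'$ is a quasi-finite $A$-algebra of finite type in which $A$ is integrally closed. Zariski's main theorem [SP, Tag 03GT] shows that $X'\to X$ is an open immersion.

For each $s$, the scheme $(G/H)_s$ is finite over $k(s)$. Hence $V_s\to X_s$ is finite, and so is $X'_s\to X_s$. Thus $X'_s$ is open and closed in $X_s$. The image of $y$ in $V(S)$ lies in $X'(S)$, because it does so generically. So $X'_s$ is nonempty and equals $X_s$. The open immersion is therefore surjective. ∎

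All our counterexamples use the following observation.

**Lemma 2.4.** *Suppose that $\mathcal P(X)$ (respectively $\mathcal Qf(X)$) is cofiltered, and let $(Y,G,y)$ be an object. Let $\psi:G\to L$ be a homomorphism to a group scheme of the same type. Let $h:Y\to L$ be an $S$-morphism with $h(wg)=h(w)\psi(g)$ and $h(y)=1$. Then there is a morphism $(f,\varphi):(Y',G',y')\to(Y,G,y)$ such that $hf$ and $\psi\varphi$ are trivial.*

*Proof.* The pair $(h,\psi)$ and the trivial pair define two morphisms to $(X\times_SL,L,(x,1))$. Choose a morphism equalizing them. ∎

## 3. Finite flat group schemes at mild points

**Theorem 3.1.** *Let $R$ be a regular local ring whose closed point is mild. Then the equalizer of two homomorphisms between finite flat $R$-group schemes is flat. Consequently, fibre products of finite flat $R$-group schemes are flat.*

For commutative groups over a discrete valuation ring this is due to Raynaud. We use his result in the following form.

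**Raynaud's theorem** [Ra, 3.3.3 and 3.3.6]. *Over a discrete valuation ring of mixed characteristic $(0,p)$ with $e<p-1$, a homomorphism of commutative finite flat group schemes that is generically an isomorphism is an isomorphism.*

Raynaud treats groups of $p$-power order. The prime-to-$p$ parts are étale, and for them the statement is immediate.

*Proof of Theorem 3.1.* In residue characteristic zero all the groups are étale, and the result is clear. Assume that the residue characteristic is $p$. Mildness forces $\operatorname{char}K=0$.

In Steps 1 and 2, $R$ is a discrete valuation ring. By faithfully flat descent we may assume that it is strictly henselian. We use the following standard facts about a finite flat $R$-group scheme $G$.

- The identity component $G^0$ is a local scheme and has $p$-power order. The group $G/G^0$ is constant.
- The generic fibre is étale, so its centre and derived subgroup are defined over $K$.
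- The closure of a subgroup of $G_K$ is a finite flat subgroup of $G$. It is normal, or central, if its generic fibre is.
- Quotients by finite flat subgroups exist and are finite flat.

**Step 1. A homomorphism $f:G\to L$ that is generically injective is a closed immersion.**

First suppose that $G_K$ is solvable. Replacing $L$ by the closure of $f(G_K)$, we may assume that $f_K$ is an isomorphism. We show that $f$ is an isomorphism, by induction on the derived length. Let $G_1$ and $L_1$ be the closures of the derived subgroups. The map $G_1\to L_1$ is an isomorphism by induction. The map $G/G_1\to L/L_1$ is an isomorphism by Raynaud's theorem. Hence $f$ is an isomorphism.

In general, $G$ is covered by the inverse images of the cyclic subgroups of $G/G^0$. These are open and closed subgroups. Their generic fibres are extensions of cyclic groups by $p$-groups, hence are solvable. So $\ker f$ meets each of them in the trivial subgroup scheme, and is therefore trivial. A finite monomorphism is a closed immersion.

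Step 1 has two consequences.

- **(K)** Every homomorphism $f:G\to L$ is faithfully flat onto a finite flat closed subgroup of $L$. Indeed, apply Step 1 to $G/N\to L$, where $N$ is the closure of $\ker f_K$.
- **(P)** If $G$ is connected, then $G(R)=1$. Indeed, a point of order $n$ gives a closed immersion $(\mathbb Z/n)_R\to G$. Since $G$ is local, $n=1$.

**Step 2. If $H_1,H_2\subset G$ are finite flat closed subgroups, then $H_1\cap H_2$ is flat.**

We use induction on the order of $G$. If $G^0=1$, all three groups are constant and there is nothing to prove. Otherwise let $C$ be the closure of the centre of the nontrivial $p$-group $(G^0)_K$. Then $C$ is nontrivial, connected, central in $G^0$ and normal in $G$.

By (K), $H_i$ is faithfully flat over a finite flat subgroup $\overline H_i\subset G/C$. By induction, $\overline H_1\cap\overline H_2$ is flat. The group
$$B=H_1\times_{G/C}H_2$$
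is the inverse image of the diagonal copy of $\overline H_1\cap\overline H_2$ under the flat map $H_1\times H_2\to\overline H_1\times\overline H_2$. Hence $B$ is finite flat.

Consider the morphism of schemes
$$c:B\to C,\qquad c(b_1,b_2)=b_1b_2^{-1}.$$
Its fibre $c^{-1}(1)$ is isomorphic to $H_1\cap H_2$. If $a=(a_1,a_2)$ is a point of $B^0$, then $a_1$ lies in $G^0$ and commutes with $C$. Therefore
$$c(ab)=a_1c(b)a_2^{-1}=c(a)c(b)\qquad(a\in B^0,\ b\in B).\tag{3.1}$$
In particular $c|_{B^0}$ is a homomorphism. By (K), it is faithfully flat onto a finite flat subgroup $D\subset C$.

By (3.1), the composite $B\to C\to C/D$ factors through the constant scheme $B/B^0$. Since $C/D$ is connected, (P) shows that this composite is trivial. Thus $c$ takes values in $D$. Using (3.1) again, we get an isomorphism
$$B^0\times_Rc^{-1}(1)\xrightarrow{\ \sim\ }B^0\times_DB,\qquad(a,b)\mapsto(a,ab).$$
The right side is flat over $B$, hence over $R$. Since $B^0$ is faithfully flat over $R$, the scheme $c^{-1}(1)$ is flat. This proves Step 2.

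The equalizer of two homomorphisms $G\to L$ is the intersection of their graphs in $G\times L$. The theorem therefore holds for discrete valuation rings.

**Step 3. Arbitrary dimension.**

Let $(R,\mathfrak m,k)$ be as in the theorem, and let $M$ be the coordinate ring of an equalizer. Since $\operatorname{gr}_{\mathfrak m}R$ is a domain, the $\mathfrak m$-adic order defines a discrete valuation $v$ of $K$. Its valuation ring $R'$ dominates $R$, and $v(p)<p-1$. By the case already proved, $M\otimes_RR'$ is free. Hence
$$\dim_k(M\otimes_Rk)=\dim_K(M\otimes_RK).$$
A finite module over a local domain with this property is free. ∎

## 4. Proof of Theorem A

We need purity for finite flat torsors, stated by Moret-Bailly [MB, Lemme 2] and proved in detail by Marrama [Ma]; see also [ČS, §7.1].

**Purity theorem.** *Let $Z$ be a closed subset of a locally noetherian scheme $X$ such that $\mathcal O_{X,z}$ is regular of dimension at least two for every $z\in Z$. If $G$ is a finite flat $X$-group scheme, every $G$-torsor on $X\setminus Z$ extends to $X$.*

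This form follows from the form in which $X$ itself is regular. Indeed, extensions are unique by the depth condition, so there is a largest open set over which the torsor extends. If its complement had a generic point $z$, we could extend over $\operatorname{Spec}\mathcal O_{X,z}$ and spread out.

Consider a pair (2.1) in $\mathcal P(X)$. By Lemma 2.2 over $K$, the scheme $W_\eta$ is an $E_\eta$-torsor. Let $H\subset G$ and $T\subset Y$ be the schematic closures of $E_\eta$ and $W_\eta$.

Let $U\subset S$ be the open set over which the finite scheme $H$ is flat. It contains all points of codimension at most one. It also contains every mild point $s$, because over $\mathcal O_{S,s}$ the scheme $E$ is flat by Theorem 3.1, and hence equals $H$. So every point of $S\setminus U$ satisfies (c).

**Construction over $U$.** By flatness, $H_U$ is a subgroup scheme of $G_U$. We claim that $T_U\to X_U$ is an $H_U$-torsor. By (2.2), it suffices to check that $X'\to X_U$ is an isomorphism over each local ring $\mathcal O_{X,z}$. Let $s\in U$ be the image of $z$.

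If $s=\eta$, or if $s$ satisfies (b) or (c), then $X$ is $\eta$-normal at $z$ and Lemma 2.3(1) applies.

If $s$ is mild, base change to $\mathcal O_{S,s}$. Then $H=E$, and $W$ is an $E$-torsor by Lemma 2.2. In particular $W$ is flat, so $W=T$. Now (2.2) gives the claim.

The section $y_U$ factors through $T_U$. By schematic density, every morphism to $(Y,G,y)$ that equalizes (2.1) factors uniquely over $U$ through $(T_U,H_U,y_U)$.

**Extension to $S$.** Let $j:U\to S$ be the inclusion. We have $j_*\mathcal O_U=\mathcal O_S$. By flat base change, the same equality holds on any flat $S$-scheme. This gives the following extension property.

> **(H)** If $Z$ is flat over $S$ and $Z'\to Z$ is affine, every section of $Z'$ over $Z_U$ extends uniquely to $Z$.

The double dual of the coherent $\mathcal O_S$-module $\mathcal O_H$ is locally free. This is clear on $U$. At the remaining points it holds because a reflexive module over a two-dimensional regular local ring is free. This double dual therefore equals $j_*\mathcal O_{H_U}$, and
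$$G'=\operatorname{Spec}_S j_*\mathcal O_{H_U}$$
is finite flat over $S$. By (H), the group structure of $H_U$ and the homomorphism $H_U\to G_U$ extend to $G'$.

The local rings of $X$ outside $X_U$ are regular by (c), and they have dimension at least two by flatness. By purity, $T_U$ extends to a $G'$-torsor $Y'\to X$. By (H), the section $y_U$ and the map $T_U\to Y_U$ extend. We obtain a morphism
$$(Y',G',y')\to(Y,G,y).$$
It equalizes (2.1), because it does so over $U$. Any other morphism equalizing (2.1) factors uniquely through it over $U$, and the factorization extends uniquely by (H). It is therefore an equalizer in $\mathcal P(X)$. ∎

**Example 4.1 (normality does not suffice over a surface).** Let $k$ be a field of characteristic $p$, let $R=k[t_1,t_2]$, and put
$$X=\operatorname{Spec}R[a,b,c]/(c^p-t_1^pa-t_2^pb),$$
pointed by $a=b=c=0$. This scheme is finite free over $R[a,b]$ and has integral generic fibre. It is a hypersurface, smooth over $R$ outside the codimension-two locus $t_1=t_2=0$. So it is flat, integral and normal.

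Let $Y$ be the $\alpha_p^2$-torsor $u^p=a$, $v^p=b$, pointed by $u=v=0$. The function $h=t_1u+t_2v-c$ defines a map $Y\to\alpha_p$. It is equivariant for the homomorphism $(t_1,t_2):\alpha_p^2\to\alpha_p$.

If $\mathcal P(X)$ were cofiltered, Lemma 2.4 would give a torsor $Y'\to X$ mapping to $Y$ on which $h$ vanishes. Then $c\in(t_1,t_2)\mathcal O(Y')$, and faithful flatness would give $c\in(t_1,t_2)\mathcal O(X)$. This is false, because $\mathcal O(X)/(t_1,t_2)=k[a,b,c]/(c^p)$.

## 5. Proof of Theorem B

The generic fibre is connected by Lemma 2.1(3), and it is reduced.

Suppose that all fibres are connected, and consider a pair (2.1) in $\mathcal Qf(X)$. The generic fibres of the groups are finite, so $W_\eta$ is an $E_\eta$-torsor by Lemma 2.2. Since $S$ is Dedekind, the closure $H$ of $E_\eta$ is an affine, flat, quasi-finite subgroup of $G$. By Lemma 2.3(2) and (2.2), the closure $T$ of $W_\eta$ is an $H$-torsor over $X$.

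By schematic density, $(T,H,y)$ is the equalizer of the pair. If $G$ is finite, so is $H$. Thus both categories have finite limits, and the inclusion preserves them.

Conversely, suppose that some closed fibre is disconnected. Write $X_s=C_0\sqcup C_1$, with $C_0$ and $C_1$ closed and nonempty and $x(s)\in C_0$. Let
$$G=S\sqcup(S\setminus\{s\})\subset(\mathbb Z/2)_S$$
be the open subgroup obtained by deleting the nonidentity point over $s$. It is étale and quasi-finite. It is affine over $S$, since $s$ is a Cartier divisor.

The open subscheme
$$Y=\bigl((X\setminus C_1)\times\{0\}\bigr)\sqcup\bigl((X\setminus C_0)\times\{1\}\bigr)\subset X\times\mathbb Z/2$$
is a $G$-torsor, trivial over each $X\setminus C_i$. It is pointed by $(x,0)$.

Let $h:Y\to\mathbb Z/2$ be the projection and $\psi:G\to\mathbb Z/2$ the inclusion. If $\mathcal Qf(X)$ were cofiltered, Lemma 2.4 would give a torsor $Y'\to X$ mapping into $(X\setminus C_1)\times\{0\}$. This contradicts the surjectivity of $Y'\to X$. ∎

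## 6. Proof of Theorem C

The implication (1)⇒(2) is Theorem A(a), and (2)⇒(3) is immediate. Suppose that a closed point $s$ is not mild, and let $p$ be its residue characteristic. We construct a counterexample to (3).

**A homomorphism that degenerates at $s$.** We use a classical model of $\mu_p$; compare [WW]. Choose an affine neighbourhood $\operatorname{Spec}R$ of $s$ on which $s$ is defined by one element $\pi$ and $p\in\pi^{p-1}R$. The case $p=0$ in $R$ is included. The polynomial
$$\Phi(t)=\frac{(1+\pi t)^p-1}{\pi^p}$$
is monic of degree $p$ and has coefficients in $R$. It satisfies
$$\Phi(t+t'+\pi tt')=\Phi(t)+\Phi(t')+\pi^p\Phi(t)\Phi(t').$$
So $N=\operatorname{Spec}R[t]/(\Phi)$ is a commutative finite flat group scheme with law $t+t'+\pi tt'$ and inverse $-t/(1+\pi t)$.

The homomorphism $N\to\mu_p$ given by $t\mapsto1+\pi t$ is an isomorphism away from $s$ and is trivial over $s$. Glue $N$ to $\mu_p$ over $S\setminus\{s\}$, and take Cartier duals. This gives a homomorphism
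$$\psi:(\mathbb Z/p)_S\longrightarrow L$$
of commutative finite flat $S$-group schemes such that $\psi_\eta$ is an isomorphism and $\psi_s=0$.

**The scheme $X$.** Let $X$ be obtained from $\mathbb P^1_S$ by identifying the two points $0$ and $1$ of the fibre over $s$. Explicitly, let $\mathcal I$ be the ideal of $s$, and put
$$\mathcal A=\{a\in\mathcal O_S[t]:a(1)\equiv a(0)\bmod\mathcal I\}.$$
Glue $\operatorname{Spec}_S\mathcal A$ to $\mathbb P^1_S\setminus\{0,1\}$ along $\mathbb A^1_S\setminus\{0,1\}$.

The algebra $\mathcal A$ is torsion free and is generated by $t^2-t$, $t^3-t^2$ and $\mathcal It$. The map $\mathbb P^1_S\to X$ is finite and surjective, and it is an isomorphism outside the identified point. Thus $X$ is integral, flat and proper, with generic fibre $\mathbb P^1_K$. Take $x=\infty$.

**The torsor.** Take copies of $\mathbb P^1_S$ indexed by $i\in\mathbb Z/p$. In the fibre over $s$, identify the point $1$ of copy $i$ with the point $0$ of copy $i+1$. Call the result $Y$. Over $\operatorname{Spec}_S\mathcal A$ its algebra is
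$$\Bigl\{(a_i)\in\prod_{i\in\mathbb Z/p}\mathcal O_S[t]:a_i(1)\equiv a_{i+1}(0)\bmod\mathcal I\Bigr\}.$$
The group $\mathbb Z/p$ acts by shifting the index. The action is free on the underlying set, and the quotient is $X$. So $Y\to X$ is an étale $\mathbb Z/p$-torsor. It is connected, and therefore has no section. Let $y$ be the point $\infty$ of copy $0$.

Since $\psi_s=0$, the sections $\psi(i)\in L(S)$ all agree over $s$. The map that is constant with value $\psi(i)$ on copy $i$ therefore defines a morphism $h:Y\to L$. It is $\psi$-equivariant, and $h(y)=0$.

Suppose that $\mathcal P(X)$ is cofiltered. Lemma 2.4 gives a morphism $(f,\varphi):(Y',G',y')\to(Y,\mathbb Z/p,y)$ with $\psi\varphi=0$. Then $\varphi_\eta=0$, so $\varphi=0$ by flatness of $G'$. Hence $f$ is $G'$-invariant and descends to a section of $Y\to X$. This is a contradiction. ∎

## 7. Proof of Theorem D

The implication (1)⇒(2) follows from Theorem A. For the converse we prove the following.

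**Proposition 7.1.** *Let $R$ be a noetherian domain of characteristic $p$, and let $\lambda:R^c\to R^d$ be linear. There is a smooth quasi-projective pointed $R$-scheme $X$, with geometrically integral fibres, such that $\ker\lambda$ is projective if $\mathcal P(X)$ is cofiltered.*

Granting this, (2) implies that every finite $R$-module has projective dimension at most two. By the Auslander–Buchsbaum–Serre theorem, $R$ is then regular of dimension at most two.

In the spirit of the Godeaux–Serre construction, $X$ will be a quotient of a scheme that has no nontrivial pointed finite torsors.

### A scheme without finite torsors

We will use the following fact twice.

> **(T)** Let $Z$ be an integral flat $R$-scheme and $G$ a finite $R$-group scheme. An $R$-morphism $Z\to G$ that sends some $R$-point to $1$ is trivial.

Indeed, $Z_K$ is connected and reduced, so it maps to the reduced point $1$ of $G_K$. The claim follows by schematic density.

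**Lemma 7.2.** *Let $A$ be a noetherian ring and $G$ a finite flat $A$-group scheme. Every $G$-torsor on $\mathbb P^1_A$ is pulled back from $\operatorname{Spec}A$.*

*Proof.* Over a field this is due to Nori. Let $\mathcal E$ be the algebra of the torsor, viewed as a vector bundle. Then $\mathcal E\otimes\mathcal E\simeq\mathcal E\otimes_A\mathcal O(G)$. On a geometric fibre, split $\mathcal E$ into line bundles. The largest degree $m$ satisfies $2m=m$, and so does the smallest. Thus $\mathcal E$ is trivial on every geometric fibre.

By cohomology and base change, $\mathcal E$ is the pullback of a finite projective $A$-module. Pullback is fully faithful on such modules, so the algebra structure and the coaction descend. Restriction to a section of $\mathbb P^1_A$ shows that the descended object is a torsor. ∎

For $n\geq1$, let $Q\to\mathbb P^1_R$ be the vector bundle whose sheaf of sections is $\mathcal O(1)^{\oplus2n}$. Let $o\in Q(R)$ be the zero vector over $0\in\mathbb P^1(R)$. We have
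$$\mathcal O(Q)=\bigoplus_{i\geq0}H^0\bigl(\mathbb P^1_R,\operatorname{Sym}^i(\mathcal O(-1)^{\oplus2n})\bigr)=R.\tag{7.1}$$

**Lemma 7.3.** *Every pointed finite flat torsor $(Y,G,y)$ over $(Q,o)$ has a section sending $o$ to $y$.*

*Proof.* Let $Q_0$ and $Q_\infty$ be the fibres of $Q$ over $0$ and $\infty$. A section of $\mathcal O(1)$ is freely determined by its values at these two points. So $V=Q_0\times_RQ_\infty$ is the affine space of global sections of $Q\to\mathbb P^1_R$. Evaluation is a surjection of vector bundles
$$\mathrm{ev}:V\times\mathbb P^1\to Q.$$

By Lemma 7.2, $\mathrm{ev}^*Y$ is the pullback of a torsor $Y_V$ on $V$. Restricting to $0$ and to $\infty$ gives
$$\mathrm{pr}_0^*(Y|_{Q_0})\simeq Y_V\simeq\mathrm{pr}_\infty^*(Y|_{Q_\infty}).$$
Restrict further to $\{o\}\times Q_\infty$. Since $Y|_o$ is trivial, so is $Y|_{Q_\infty}$. Hence $Y_V$ is trivial, and $\mathrm{ev}^*Y$ has a section.

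On $Z=(V\times\mathbb P^1)\times_Q(V\times\mathbb P^1)$, the two pullbacks of this section differ by a morphism $Z\to G$ that is trivial on the diagonal. The scheme $Z$ is a vector bundle over $\mathbb P^1_R$, so this morphism is trivial by (T). The section therefore descends along the faithfully flat map $\mathrm{ev}$. Translate it by an element of $G(R)$ so that it sends $o$ to $y$. ∎

### Proof of Proposition 7.1

**Construction of $X$.** Put $M=\ker\lambda$. Choose an exact sequence
$$R^a\xrightarrow{\ \nu\ }R^b\xrightarrow{\ \mu\ }R^c\xrightarrow{\ \lambda\ }R^d$$
with $a,b\geq1$, and put $n=a+b$. A superscript $(p)$ denotes the entrywise $p$-th power of a vector or a matrix. The homomorphism
$$\theta:\mathbb G_{\rm a}^b\times\mathbb G_{\rm a}^a\to\mathbb G_{\rm a}^b,\qquad\theta(u,v)=u^{(p)}-\nu^{(p)}v,$$
is faithfully flat, because $(u,v)\mapsto(\theta(u,v),v)$ is finite free. Its kernel $\Gamma$ is a flat affine $R$-group scheme.

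Take the direct sum of $n$ copies of the Euler sequence:
$$0\to\mathcal O^{\oplus n}\to\mathcal O(1)^{\oplus2n}\to\mathcal O(2)^{\oplus n}\to0.$$
It makes $Q$ a $\mathbb G_{\rm a}^n$-torsor over the total space $B$ of $\mathcal O(2)^{\oplus n}$. Let $X\to B$ be the $\mathbb G_{\rm a}^b$-torsor induced by $\theta$.

Thus $X$ is an affine-space bundle over a vector bundle over $\mathbb P^1_R$. It is smooth and quasi-projective, with geometrically integral fibres. The natural map $q:Q\to X$ is a $\Gamma$-torsor, since locally on $B$ it is $\mathrm{id}\times\theta$. Put $x=q(o)$.

**A torsor on $X$.** For a point $(u,v)$ of $\Gamma$ we have $(\mu u)^{(p)}=(\mu\nu)^{(p)}v=0$. Hence
$$\rho:\Gamma\to\alpha_p^c,\qquad\rho(u,v)=\mu u,$$
is a homomorphism. Let $Y=Q\times^\Gamma\alpha_p^c$ be the induced torsor over $X$. Let $\tau:Q\to Y$ be the canonical map, and put $y=\tau(o)$.

View $\lambda$ as a homomorphism $\alpha_p^c\to\alpha_p^d$. Since $\lambda\rho=0$, the formula $[w,g]\mapsto\lambda g$ defines a pointed $\lambda$-equivariant map $Y\to\alpha_p^d$.

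Assume that $\mathcal P(X)$ is cofiltered. Lemma 2.4 gives a morphism
$$(f,\varphi):(Y',G,y')\to(Y,\alpha_p^c,y)\qquad\text{with}\qquad\lambda\varphi=0.$$

**Lifting $\rho$ to $G$.** Lemma 7.3, applied to $q^*Y'$, gives an $X$-morphism $\sigma:Q\to Y'$ with $\sigma(o)=y'$. The points $\sigma(w\gamma)$ and $\sigma(w)$ differ by a morphism $Q\times\Gamma\to G$. By (7.1) and flat base change, $\mathcal O(Q\times\Gamma)=\mathcal O(\Gamma)$. Since $G$ is affine, we obtain
$$\sigma(w\gamma)=\sigma(w)\rho'(\gamma)$$
for a morphism $\rho':\Gamma\to G$. This identity shows that $\rho'$ is a homomorphism.

The maps $f\sigma$ and $\tau$ differ by a morphism $Q\to\alpha_p^c$. It is constant by (7.1) and trivial at $o$. Hence $f\sigma=\tau$, and so
$$\varphi\rho'=\rho.$$
Finally, consider the homomorphism
$$\iota:\mathbb G_{\rm a}^a\to\Gamma,\qquad\iota(w)=(\nu w,w^{(p)}).$$
By (T), $\rho'\iota$ is trivial.

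**Projectivity of $M$.** Put $D=\operatorname{Hom}_R(\mathcal O(G),R)$. This is a finite projective $R$-module. It contains $\operatorname{Lie}G$ as the module of derivations at the identity.

Let $R[\varepsilon]$ be the ring of dual numbers. For $u\in R^b$, the pair $(\varepsilon u,0)$ lies in $\Gamma(R[\varepsilon])$. Applying $\rho'$ gives an $R$-linear map
$$\ell:R^b\to\operatorname{Lie}G\subset D.$$
For $w\in R^a$ we have $\iota(\varepsilon w)=(\varepsilon\nu w,0)$. Since $\rho'\iota$ is trivial, $\ell\nu=0$. Therefore $\ell=\bar\ell\mu$ for a linear map $\bar\ell:M\to D$.

Let $\varphi_1,\dots,\varphi_c\in\mathcal O(G)$ be the coordinates of $\varphi$, and define
$$r:D\to R^c,\qquad r(\delta)=(\delta(\varphi_1),\dots,\delta(\varphi_c)).$$
The equation $\lambda\varphi=0$ is a system of $R$-linear relations among the $\varphi_i$, so $r(D)\subset M$. Differentiating $\varphi\rho'=\rho$ gives $r\ell=\mu$. Thus $r\bar\ell=\mathrm{id}_M$. The module $M$ is a direct summand of $D$, and hence is projective. ∎

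For example, take $R=k[t_1,t_2,t_3]$ with $k$ a field of characteristic $p$, and use the Koszul complex of $\lambda=(t_1,t_2,t_3)$. The construction gives a smooth quasi-projective family of relative dimension $8$ over $\mathbb A^3_k$, with a section and geometrically integral fibres, that has no fundamental group scheme.
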